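\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}

\title{The Price of Rounding in Bounded-Degree\\ Online Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When online vertices have degree at most $d$, fractional online bipartite
matching has competitive ratio $\F(d)=1-(1-1/d)^d$. Bhangale, Chakraborty and
Harsha proved that the randomized integral ratio $\I(d)$ is smaller for $d=2$,
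and conjectured the same for every $d\ge2$. We determine the order of the
difference: $\frac1{40d}\le\F(d)-\I(d)\le\frac1{ed}$ for all $d\ge2$. For large
$d$, rounding forfeits more than a fifth of the fractional advantage over
$1-1/e$. On other classes of graphs it forfeits nearly all of it: a fractional
advantage of $\varepsilon$ can shrink to $O(\varepsilon^{3/2})$. For edge
weights with free disposal, we show that negatively correlated rounding of a
symmetric fractional algorithm cannot exceed the ratio
$1-e^{-1/2}+e^{-3/2}<0.617$.
\end{abstract}

\section{Introduction}

In online bipartite matching, an algorithm is given the side $L$ of a graph
$G=(L,R,E)$. It then sees the vertices of $R$ in sequence, each with its edges,
and must match or discard each one before seeing the next. A fractional
algorithm may instead divide an arrival among its neighbors, as long as no
vertex carries more than one unit. An algorithm is $\gamma$-competitive if, on
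every input, its expected value is at least $\gamma$ times that of the best
matching.

Karp, Vazirani and Vazirani~\cite{KVV} introduced the problem and proved that
the optimal randomized ratio is $1-1/e$. Fractional algorithms do no better.
The survey~\cite{Mehta} covers the many variants that followed. In several of
them the fractional problem is understood, and the difficulty lies in rounding
online~\cite{BNW,NSW}.

A leading example is edge-weighted matching with free disposal, whose
fractional ratio is again $1-1/e$~\cite{FKMMP}. Its integral ratio was first
raised above $1/2$ by online correlated selection~\cite{FHTZ}. Further work
\cite{Gao,BC,HPYZ} has led to the current bound of $0.6$, due to Farhadi and
Hajiaghayi~\cite{FH}. For AdWords with general bids, Panigrahi and
Zhang~\cite{PZ} recently proved that $1-1/e$ is unattainable. These results
make it natural to ask how much rounding must cost.

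\medskip\noindent\textbf{Bounded degree graphs.}
Let $\F(d)$ and $\I(d)$ be the optimal fractional and randomized integral ratios
when online vertices have degree at most $d$. It is known that
$\F(d)=1-(1-1/d)^d$~\cite{BJN,ACR}. Related work imposes conditions on the
offline degrees as well~\cite{CW,FLWZ}.

The closest work to ours is that of Bhangale, Chakraborty and
Harsha~\cite{BCH}, who proved that $\I(2)=0.717772\ldots<3/4=\F(2)$. They
conjectured that $\I(d)\ne\F(d)$ for all $d\ge2$. Both ratios tend to $1-1/e$,
so even a strict inequality would leave open whether the difference is
negligible next to $\F(d)-(1-1/e)\sim\frac1{2ed}$. We show that it is not.

\begin{theorem}[Bounded Degree]\label{thm:degree}
For every $d\ge2$,
\[
 \I(d)\le 1-e^{-1/5}\Bigl(1-\frac1d\Bigr)^{4d/5}
 \qquad\text{and}\qquad
 \frac1{40d}\le\F(d)-\I(d)\le\frac1{ed}.
\]
Moreover,
\[
 \limsup_{d\to\infty}\frac{\I(d)-(1-1/e)}{\F(d)-(1-1/e)}
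 \le 2-3\ln\tfrac32<0.784 .
\]
\end{theorem}

The same authors ask how well a fractional algorithm for a given class of graphs
can be rounded. Write $\F(\C)$ and $\I(\C)$ for the two optimal ratios on a
class $\C$. One might hope that rounding always keeps some fixed share of the
advantage over $1-1/e$. This is false.

\begin{theorem}[General Classes]\label{thm:class}
For every $d\ge2$ there is a class $\C_d$ of unweighted inputs with
\[
 \F(\C_d)\ge1-\frac1e+\frac1{2ed^2}
 \qquad\text{and}\qquad
 \I(\C_d)\le1-\frac1e+\frac2{ed^3}.
\]
\end{theorem}

\noindent\textbf{Edge weights.}
With free disposal, an offline vertex may be assigned many arrivals and earns
the largest of their weights. Online correlated selection improves on
independent rounding by making the assignments to a vertex negatively
correlated. Our last theorem limits this approach.

\begin{definition}
A fractional algorithm with output $x$ is \emph{symmetric} if $x_{ij}=x_{i'j}$
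whenever $i$ and $i'$ have the same edges and weights to all arrivals up to and
including $j$. An online rounding is \emph{negatively correlated} if, on every
input, for all $i\in L$ and distinct $j,j'\in R$,
\[
 \PP[j\text{ is assigned to }i]\le x_{ij},\qquad
 \PP[j\text{ and }j'\text{ are assigned to }i]\le x_{ij}x_{ij'}.
\]
\end{definition}

\begin{theorem}[Negative Correlation]\label{thm:weighted}
For edge-weighted matching with free disposal, a negatively correlated rounding
of a symmetric fractional algorithm has competitive ratio at most
$1-e^{-1/2}+e^{-3/2}\approx0.6166$.
\end{theorem}

Water-filling with evenly split ties is symmetric. Every rounding by the online
correlated exponential clocks of Huang, Patton, Yang and Zhao~\cite{HPYZ} is
negatively correlated. To see this, apply their dominance lemma to the
supermodular indicator of winning both arrivals, and then use the negative
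association of the clocks. Blanc and Charikar~\cite{BC} gave an earlier barrier,
for the two-way selection framework. Theorem~\ref{thm:weighted} allows any
number of candidates, and the rounding may inspect the weights.

All three theorems are impossibility results. We do not determine $\I(d)$
exactly for $d\ge3$. We also do not decide whether unrestricted algorithms reach
$1-1/e$ with edge weights, and we make no claim that
Theorem~\ref{thm:weighted} covers the $0.6$-competitive algorithm of~\cite{FH}.

\subsection{Brief overview}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:tech} describes the
ideas. Section~\ref{sec:integral} constructs a family of hard distributions and
proves Theorem~\ref{thm:degree}. Section~\ref{sec:frac} evaluates a fractional
algorithm on the same family, which gives Theorem~\ref{thm:class}.
Section~\ref{sec:weighted} proves Theorem~\ref{thm:weighted}.

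\section{Preliminaries}\label{sec:prelim}

An input is a graph together with an arrival order, fixed before the algorithm
tosses its coins. We use the easy direction of Yao's principle. Suppose that all
inputs in the support of a distribution have optimum $N$, and that every
deterministic algorithm has expected value at most $\gamma N$ on it. Then no
randomized algorithm has ratio above $\gamma$ on these inputs.

We need two known facts: $\I(d)\ge1-1/e$~\cite{KVV}, and
$\F(d)=1-(1-1/d)^d$~\cite{BJN,ACR}. For $d\ge2$, define $\lambda_d$ by
$(1-1/d)^d=e^{-1-\lambda_d}$. Expanding the logarithm gives
$\lambda_d=\sum_{r\ge1}\frac1{(r+1)d^r}$, and hence
\begin{equation}\label{eq:lambda}
 \frac1{2d}+\frac1{3d^2}\le\lambda_d\le\frac1{2(d-1)}\le\frac1d .
\end{equation}
We write $(n)_r=n(n-1)\cdots(n-r+1)$. An offline vertex is \emph{free} if it is
not yet matched. In our constructions a vertex may \emph{retire}, after which
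it receives no more edges. Until then it is a \emph{survivor}. The algorithm
learns of retirements only through later edges.

\begin{definition}[Random triangle~\cite{KVV}]
The \emph{random triangle} on a set of $n$ offline vertices has $n$ arrivals.
Each is adjacent to all survivors of the set. After each arrival, a uniformly
random survivor of the set retires.
\end{definition}

Pairing each arrival with the vertex that retires after it gives a perfect
matching.

\section{Techniques}\label{sec:tech}

We join two known constructions. The first repeatedly splits the survivors into
groups, offers one arrival to each group, and retires a random member of each.
For groups of size two, this is the construction of~\cite{BCH}. The second is
the random triangle. For large $d$ a triangle of size $d$ is not hard enough by
itself. Feige~\cite{Feige} showed that its online value is
$(1-1/e)d+1-2/e+o(1)$, whereas $d\F(d)=(1-1/e)d+\frac1{2e}+o(1)$.

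We stop the first construction part way, split the survivors at random into
blocks of size $d$, and run a triangle on each block. A fractional algorithm can
enter every block with the same free capacity. For an integral algorithm, the
number of free vertices in a block is essentially binomial, however its earlier
choices were correlated. Blocks share no arrivals, so a surplus in one cannot
make up for a shortage in another. We compute the cost of these fluctuations
from a closed formula for a triangle that starts partly matched.

With edge weights, we use a triangle whose weights increase steadily. There a
vertex does best if it is selected at equal intervals, on a logarithmic time
scale. Negative correlation limits how often any one interval length can occur,
and concavity turns this into a constant loss.

\section{Randomized Integral Matching}\label{sec:integral}

\subsection{A partly matched triangle}

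For $0\le a\le n+1$, let
\[
 U(n,a)=\sum_{r=2}^{a}\frac{(-1)^r}{(n)_{r-1}}\binom ar .
\]

\begin{lemma}\label{lem:triangle}
Suppose that $a\le n$ vertices are free when a random triangle on $n$ vertices
begins. Under any online algorithm, the expected number of them that stay
unmatched is at least $U(n,a)$.
\end{lemma}

\begin{proof}
First, $U(n,a)$ is nondecreasing in $a$. Indeed,
\[
 U(n,a)-U(n,a-1)=\sum_{r=2}^a\frac{(-1)^r}{(n)_{r-1}}\binom{a-1}{r-1}.
\]
This alternating sum is empty or starts with a positive term. The ratio of
consecutive absolute values is $\frac{a-r}{r(n-r+1)}\le1$, so the sum is
nonnegative.

We now use induction on $n$. The lemma is trivial for $a\le1$, which covers
$n=1$. Let $b\in\{a-1,a\}$ vertices be free after the first decision, and let
$B$ be the number of free survivors after the first retirement. The retiring
vertex is free with probability $b/n$. A fixed set of $r$ vertices survives with
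probability $(n-r)/n$, so $\E\binom Br=\frac{n-r}n\binom br$. By induction, the
expected number left unmatched is at least
\begin{align*}
 \frac bn+\E\,U(n-1,B)
 &=\frac bn+\sum_{r=2}^b(-1)^r\binom br\frac{n-r}{(n)_r}\\
 &=\frac bn+\sum_{r=2}^b(-1)^r\binom br
     \left(\frac1{(n)_{r-1}}-\frac1{(n)_r}\right)\\
 &=\sum_{r=2}^{b+1}\frac{(-1)^r}{(n)_{r-1}}
     \left(\binom br+\binom b{r-1}\right)
 =U(n,b+1).
\end{align*}
Since $b+1\ge a$, this is at least $U(n,a)$.
\end{proof}

Averaging $U(d,a)/d$ over a binomial $a$ will give the polynomial
\begin{equation}\label{eq:u}
 u_d(p)=\sum_{r=2}^d(-1)^r\Bigl(1-\frac{r-1}d\Bigr)\frac{p^r}{r!}.
\end{equation}

\begin{claim}\label{cl:u}
For $d\ge2$, the function $u_d$ is convex and nondecreasing on $[0,1]$. For
$0\le p\le1/2$,
\[
 1-p+u_d(p)\ge e^{-p}\Bigl(1-\frac{h_d(p)}d\Bigr),
 \qquad h_d(p):=e^p-1-p+\delta_d,
\]
where $\delta_d=0$ for even $d$, and
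$\delta_d=\frac{\sqrt e}{2^{d+2}(d+2)!}<\frac1{2000}$ for odd $d$.
\end{claim}

\begin{proof}
We have $u_d''(p)=\sum_{r=2}^d(-1)^r(1-\frac{r-1}d)\frac{p^{r-2}}{(r-2)!}$. For
$p\le1$ these terms alternate, start positive, and do not increase in absolute
value. Hence $u_d''\ge0$. As $u_d'(0)=0$, the first statement follows.

If the sum in \eqref{eq:u} ran over all $r\ge2$, then $1-p+u_d(p)$ would equal
\[
 e^{-p}-\frac{1-(1+p)e^{-p}}d=e^{-p}\Bigl(1-\frac{e^p-1-p}d\Bigr).
\]
The term $r=d+1$ is zero, so the added terms sum to
$\frac1d\sum_{r\ge d+2}(-1)^{r+1}(r-1-d)\frac{p^r}{r!}$. This series also
alternates with nonincreasing absolute values. Its sum is at most $0$ for even
$d$. For odd $d$ it is at most $\frac{p^{d+2}}{d\,(d+2)!}\le e^{-p}\delta_d/d$.
\end{proof}

\subsection{Lower Bound}

Fix integers $D,d\ge2$ and $1\le k\le D$, and put $p=1-k/D$. For a multiple $N$
of $dD^k$, we generate an input on $N$ offline vertices as follows.
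\begin{enumerate}
\item There are $k$ \emph{phases}. In each, the survivors are split, in order of
index, into groups of size $D$. One vertex arrives for each group, adjacent to
exactly that group. At the end of the phase, an independent uniformly random
member of each group retires.
\item The remaining $M=N(1-1/D)^k$ survivors are split uniformly at random into
\emph{blocks} of size $d$. Independent random triangles are run on the blocks,
one after another.
\end{enumerate}
Every arrival retires one of its own neighbors, and every offline vertex
eventually retires. Thus the optimum is $N$. All online degrees are at most
$\max\{D,d\}$. Let $\C(D,k,d)$ be the class of inputs obtained in this way, over
all $N$.

\begin{lemma}\label{lem:main}
$\displaystyle
 \I(\C(D,k,d))\le1-\Bigl(1-\frac1D\Bigr)^k\bigl(1-p+u_d(p)\bigr)$.
\end{lemma}

We first derive Theorem~\ref{thm:degree} from the lemma.

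\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Take $D=d$ and any $k$ for which $p\le1/2$. Write $h=h_d(p)$, so that
$0\le h<0.15$. By \eqref{eq:lambda},
\[
 -\ln\Bigl(1-\frac hd\Bigr)\le\frac hd+\frac{h^2}{d^2}\le2h\lambda_d .
\]
Also $(1-1/d)^k=e^{-(1-p)(1+\lambda_d)}$. Lemma~\ref{lem:main} and
Claim~\ref{cl:u} therefore give
\begin{equation}\label{eq:theta}
 1-\I(d)\ge e^{-1-\theta\lambda_d},\qquad
 \theta=1-p+2h=2e^p-1-3p+2\delta_d .
\end{equation}

Choose $k=\lceil d/2\rceil$, so that $p\in[1/3,1/2]$. The convex function
$2e^p-1-3p$ is below $0.792$ at $p=1/3$ and below $0.798$ at $p=1/2$. Hence
$\theta<4/5$, and
\[
 1-\I(d)\ge e^{-1-4\lambda_d/5}=e^{-1/5}(1-1/d)^{4d/5}.
\]
Since $(1-1/d)^d\ge1/4$, it follows that
\[
 \F(d)-\I(d)\ge\Bigl(1-\frac1d\Bigr)^d\bigl(e^{\lambda_d/5}-1\bigr)
 \ge\frac14\cdot\frac{\lambda_d}5\ge\frac1{40d}.
\]
In the other direction, $\I(d)\ge1-1/e$ gives
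$\F(d)-\I(d)\le(1-e^{-\lambda_d})/e\le1/(ed)$.

For the last statement, \eqref{eq:theta} bounds the ratio of the two advantages
by $(1-e^{-\theta\lambda_d})/(1-e^{-\lambda_d})$. Choose $k$ so that
$p\to\ln\frac32$ as $d\to\infty$. Then $\theta\to2-3\ln\frac32$ and
$\lambda_d\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Fix a deterministic algorithm. We count the offline vertices that retire while
free.

\smallskip\noindent\textbf{The phases.}
Let $P_t$ be the fraction of survivors that are free after the retirements of
phase $t$, with $P_0=1$. Let $Q_t$ be the same fraction just before those
retirements. A phase has one arrival for every $D$ survivors, so
$Q_t\ge P_{t-1}-1/D$. Given everything before the retirements, each survivor
retires with probability $1/D$, and the number that retire is fixed. Thus
$\E P_t=\E Q_t$, and induction gives
\[
 \E P_t=\E Q_t\ge1-t/D .
\]
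The expected number of vertices that retire free during the phases is therefore
at least
\begin{equation}\label{eq:phases}
 \sum_{t=1}^k\frac ND\Bigl(1-\frac1D\Bigr)^{t-1}\Bigl(1-\frac tD\Bigr)
 =N\,\frac kD\Bigl(1-\frac1D\Bigr)^k=M(1-p).
\end{equation}
The sum telescopes, since its $t$-th term is $f(t)-f(t-1)$ for
$f(t)=N\frac tD(1-\frac1D)^t$.

\smallskip\noindent\textbf{The blocks.}
Condition on the outcome of the phases. Each block is a uniformly random set of
$d$ survivors. If $A$ is its number of free vertices, then for $r\le d$,
\[
 \E\binom Ar=\binom dr\frac{(MP_k)_r}{(M)_r}=\binom drP_k^{\,r}+O_d(1/M),
\]
uniformly in $P_k$. As $\binom dr/(d)_{r-1}=(d-r+1)/r!$, we get
$\E\,U(d,A)=d\,u_d(P_k)+O_d(1/M)$.

Arrivals for other blocks do not touch this block, and its triangle is
independent of them. So Lemma~\ref{lem:triangle} applies to each of the $M/d$
blocks. Removing the conditioning, the expected number of vertices that retire
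free in the blocks is at least
\[
 M\,\E\,u_d(P_k)-O_d(1)\ge M\,u_d(p)-O_d(1).
\]
Here we used Jensen's inequality, Claim~\ref{cl:u} and $\E P_k\ge p$.

Add this to \eqref{eq:phases}, divide by $N$, and let $N\to\infty$. Yao's
principle completes the proof.
\end{proof}

For small $d$ one can evaluate Lemma~\ref{lem:main} directly, with $D=d$ and
$k=\lceil d/2\rceil$. At $d=2$ the result is within $0.001$ of the exact value
from~\cite{BCH}.

\begin{center}
\begin{tabular}{lcccc}
\toprule
$d$ & $2$ & $3$ & $4$ & $5$\\
\midrule
$\F(d)$, to four places & $0.7500$ & $0.7037$ & $0.6836$ & $0.6723$\\
Upper bound on $\I(d)$ & $0.7188$ & $0.6882$ & $0.6716$ & $0.6632$\\
\bottomrule
\end{tabular}
\end{center}

\section{Fractional Matching}\label{sec:frac}

We now choose the parameters so that a single arrival can fill a whole block
fractionally.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $D=d^3$ and $k=d^3-d^2$, so that $p=1/d$. Put $\C_d=\C(D,k,d)$.

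Consider the fractional algorithm that offers each neighbor an equal share of
the arrival, and discards whatever does not fit. After phase $t$, every survivor
has free capacity $1-t/D$. The capacity lost to retirements during the phases is
thus exactly \eqref{eq:phases}. Each block starts with free capacity $1/d$ at
each of its $d$ vertices, and its first arrival fills all of it. Therefore
\[
 \F(\C_d)\ge1-\Bigl(1-\frac1D\Bigr)^k(1-p)
 \ge1-\frac{e^p(1-p)}e\ge1-\frac1e+\frac{p^2}{2e},
\]
where the last step uses $e^p(1-p)\le1-p^2/2$.

For integral algorithms, note that $e^p-1-p\le0.6p^2$ for $p\le1/2$, and that
$\delta_d\le0.4/d^2$. Hence $h_d(1/d)\le1/d^2$. By Lemma~\ref{lem:main},
Claim~\ref{cl:u} and \eqref{eq:lambda},
\[
 1-\I(\C_d)\ge e^{-1-(1-p)\lambda_D}\Bigl(1-\frac1{d^3}\Bigr)
 \ge\frac1e\Bigl(1-\frac2{d^3}\Bigr).\qedhere
\]
\end{proof}

\section{Edge-Weighted Matching}\label{sec:weighted}

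\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Take a random triangle on $n$ vertices. Name each arrival by its degree, so that
the arrivals are $s=n,n-1,\dots,1$. Give every edge of arrival $s$ the weight
$1/s$. The optimum is $H_n=\sum_{s=1}^n1/s$. All survivors have the same
history, so a symmetric algorithm has $x_{is}\le1/s$.

\smallskip\noindent\textbf{The value of one vertex.}
Fix $i\in L$. Let $W$ be the random set of arrivals assigned to $i$, conditioned
on $i$ retiring last. The two bounds in the definition of negative correlation
hold on every input. Averaging them gives
\begin{equation}\label{eq:pairs}
 \PP[s\in W]\le\frac1s,\qquad
 \PP[s,s'\in W]\le\frac1{ss'}\quad(s\ne s').
\end{equation}

Suppose we condition instead on $i$ retiring just after arrival $s$, an event of
probability $1/n$. The input up to arrival $s$ has the same law under both
conditionings. Since the algorithm is online, the value earned by $i$ is then
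distributed as $1/\min(W\cap[s,n])$, read as $0$ if the set is empty.

Write $W=\{s_1<\dots<s_m\}$, put $s_0=0$, and let $g_\ell=\ln(s_\ell/s_{\ell-1})$
for $\ell\ge2$. Summing over $s$, the expected value $V_i$ of $i$ satisfies
\begin{equation}\label{eq:gaps}
 nV_i=\E\sum_{\ell=1}^m\frac{s_\ell-s_{\ell-1}}{s_\ell}
 \le1+\E\sum_{\ell=2}^m\bigl(1-e^{-g_\ell}\bigr).
\end{equation}

\smallskip\noindent\textbf{Bounding the gaps.}
Let $\alpha+\beta g$ be the line that meets $1-e^{-g}$ at $g=1/2$ and $g=3/2$.
Its coefficients
\[
 \beta=e^{-1/2}-e^{-3/2},\qquad\alpha=1-e^{-1/2}-\beta/2
\]
are both positive. Put $\varphi(g)=\max\{0,\,1-e^{-g}-\alpha-\beta g\}$. By
concavity, $\varphi$ is positive exactly on $(1/2,3/2)$, and so
\begin{equation}\label{eq:area}
 \alpha+\beta+\int_0^\infty\varphi(g)\,dg
 =\int_{1/2}^{3/2}(1-e^{-g})\,dg=1-\beta .
\end{equation}

We substitute $1-e^{-g}\le\alpha+\beta g+\varphi(g)$ in \eqref{eq:gaps} and
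bound the three resulting sums. First, $\E m\le H_n$ by \eqref{eq:pairs}.
Second, $\sum_{\ell\ge2}g_\ell\le\ln n\le H_n$. Third, since $\varphi\ge0$, we
may extend the sum from consecutive pairs of $W$ to all pairs. Then
\eqref{eq:pairs} gives
\[
 \E\sum_{\ell=2}^m\varphi(g_\ell)
 \le\sum_{s=1}^n\frac1s\sum_{s'=1}^{s-1}\frac{\varphi(\ln(s/s'))}{s'}
 =H_n\left(\int_0^\infty\varphi(g)\,dg+o(1)\right).
\]
The last step holds because the inner sum is a Riemann sum, with mesh $1/s$, of
the function $z\mapsto\varphi(-\ln z)/z$. This function vanishes near $0$ and is
continuous on $[0,1]$.

By \eqref{eq:area}, we conclude that $nV_i\le(1-\beta+o(1))H_n$, uniformly in
$i$. The expected total value is therefore at most $(1-\beta+o(1))H_n$, and some
input in the support gives no more than this. Let $n\to\infty$.
\end{proof}

\section{Conclusion}

The fractional and integral ratios for online degree $d$ differ by
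$\Theta(1/d)$, which is also the order of the whole benefit of the degree bound.
The leading constant remains open, as does the exact value of $\I(3)$. We have
no reason to think that the constant $2-3\ln\frac32$ is optimal, and we do not
prove that the exponent $3/2$ in Theorem~\ref{thm:class} is optimal.

For edge weights, the main question is still whether $1-1/e$ can be reached. By
Theorem~\ref{thm:weighted}, a rounding that reaches it while preserving the
marginals of a symmetric fractional algorithm must make some assignments to the
same vertex positively correlated.

\end{document}
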